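\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{parskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eff}{\mathrm{eff}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Quantum dynamics of a constrained particle without a gap condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study a charged quantum particle held near a compact submanifold of Euclidean space by a potential whose strength tends to infinity. The dimension and codimension are arbitrary, and the normal frequencies may vary, cross and resonate. For a generic potential, we prove that scalar Hamiltonians on the submanifold approximate the evolution in norm, for all but a small fraction of the low energy states, on a time scale that cannot be improved. For generic potentials and for all real analytic ones, we identify the limit motion for almost all initial data, at every energy scale at which the particle is confined. When the particle runs through a conical crossing of two frequencies the limit is not unique, and we determine all the limits that occur. This is the quantum counterpart of Takens chaos.
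\end{abstract}

\section{Introduction}

A spinless charged particle in $\R^{n+m}$, acted on by a magnetic potential $A$ and an electric potential $V$, evolves according to $i\partial_t\psi=H\psi$ with $H=(i\nabla+A)^2+V$. Suppose that we want to keep it on a compact $n$-submanifold $\Sigma$. No physical force does this exactly. What we can do is add a steep well, and consider
\[
  H_\lambda=H+\lambda^4W,
\]
where $W\ge0$ has a nondegenerate minimum along $\Sigma$. The problem of constraints asks which motion on $\Sigma$ remains as $\lambda$ tends to infinity.

The answer depends on the frequencies $\omega_1(\sigma),\dots,\omega_m(\sigma)$ of small oscillations normal to $\Sigma$ at the point $\sigma$. The normal oscillator has the energy levels $\lambda^2\sum_j(2\alpha_j+1)\omega_j(\sigma)$, and each level should act on $\Sigma$ as a potential. The lowest level is always isolated. But as soon as the ratio of two frequencies is not constant, infinitely many of the others cross. If $n,m\ge2$, two frequencies can also meet in a cone, and small changes of $W$ do not remove this. Coincidences of frequencies may even be forced by topology. Without them the normal bundle is a sum of line bundles, and the Pontryagin class rules this out for every embedding of $\C P^2$. So the question for a general well is: \emph{what is the constrained motion when the levels are not separated?}

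We give three answers.
\begin{enumerate}[(1)]
\item For generic $W$, the levels decouple in spite of the crossings. For most states of energy $O(\lambda^2)$, the evolution is close in norm to the one generated by a direct sum of scalar Hamiltonians on $\Sigma$, as long as $|t|\ll\lambda^{-1/2}$. The speed of the particle is of order $\lambda$, so this is a long time. An example shows that it cannot be extended.
\item At every energy from order $\lambda^2$ up to $o(\lambda^4)$, the motion converges to an explicit Hamiltonian flow along each orbit that avoids certain degeneracies. For generic $W$, and for \emph{every} real analytic $W$, almost all orbits avoid them for all times. No gap or non-resonance condition is imposed on $W$.
\item On an orbit through a conical crossing, the initial position, velocity and normal actions do not determine the limit. We describe the set of all limits exactly. At energies of order $\lambda^2$ the particle splits among finitely many orbits, with probabilities governed by the rotation matrices of a spin. At higher energies a continuum of orbits appears, and every probability distribution on it occurs.
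\end{enumerate}

The quantum problem goes back to Jensen and Koppe \cite{JK} and da Costa \cite{daC}. Froese and Herbst \cite{FH} proved convergence when the frequencies are constant. De Oliveira \cite{O}, whose paper is our starting point, added magnetic fields and anharmonic terms for surfaces in $\R^3$, again with constant frequency. Wachsmuth and Teufel \cite{WT} allow wells of varying shape, but require a level that is isolated from the rest of the normal spectrum (see also \cite{LT}). Under this gap condition their estimates are more accurate than ours. Dell'Antonio and Tenuta \cite{DT} treated coherent states for wells with smooth frequencies, and examined a model with a conical crossing.

In classical mechanics the limit was found by Rubin and Ungar \cite{RU}, Takens \cite{T} and Bornemann \cite{B}. In higher codimension these results assume smooth frequencies and a non-resonance condition. Takens discovered that the classical limit is not unique after a conical crossing, a phenomenon now called Takens chaos. Crossings of two quantum levels have been analyzed in depth in the Born--Oppenheimer setting \cite{H,FG,CdV}. In our problem arbitrarily many levels meet in the same cone, and their number may grow with $\lambda$.

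The results are stated in Section \ref{s:main}, where we also describe the method and the ideas it borrows. Section \ref{s:coord} contains the local formulae. In Section \ref{s:generic} we show that the degeneracies are rare. Sections \ref{s:ebounds} and \ref{s:pbounds} supply the estimates from which the three theorems are deduced in Sections \ref{s:proof1} and \ref{s:proof2}.

\section{Main results and method of proof}\label{s:main}

Let $\Sigma\subset\R^{n+m}$ be a smooth compact submanifold of dimension $n\ge1$ and codimension $m\ge1$. The potentials $A$, $V$ and $W$ are real, smooth, and bounded together with all their derivatives. We assume that $W$ has a positive lower bound outside each neighborhood of $\Sigma$, and that
\[
  W(\sigma+y)=|\Omega(\sigma)y|^2+O(|y|^3)\qquad\text{for }\sigma\in\Sigma,\ y\in N_\sigma\Sigma,
\]
where $\Omega(\sigma)$ is a positive definite operator on the normal space. Its eigenvalues $\omega_j(\sigma)$ are the \emph{frequencies}.

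Fix $\sigma_0$ and group the frequencies that are equal there. Near $\sigma_0$, in a suitable smooth orthonormal frame, $\Omega$ is block diagonal with blocks $\bar\omega_a+\Omega_a^\circ$, where $\bar\omega_a$ is a scalar and $\Omega_a^\circ$ is traceless. Take the independent entries of all the $\Omega_a^\circ$, together with a maximal linearly independent family among the linear forms $\bar\omega_a+\bar\omega_b-\bar\omega_c$ that vanish at $\sigma_0$ (here $a=b$ is allowed). We call $W$ \emph{generic} if, for every $\sigma_0$, these functions have linearly independent differentials at $\sigma_0$. This says that the section $\Omega$ is transversal to finitely many submanifolds. By Thom's theorem, it holds for a residual set of potentials.

Let $\mathcal E=\mathcal E(\lambda)=o(\lambda^4)$ be the energy scale of the particle, and set
\[
  \boxed{h=\mathcal E^{-1/2},\qquad \eps=\mathcal E^{1/2}/\lambda^2,\qquad \hbar=h/\eps=\lambda^2/\mathcal E,\qquad P=h^2H_\lambda.}
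\]
Thus $\eps\to0$ is the distance from $\Sigma$ that the particle can reach. In the \emph{quantum regime} we take $\mathcal E=\lambda^2$, so that $\hbar=1$ and $h=\eps=1/\lambda$. In the \emph{classical regime} $\hbar\to0$, at an arbitrary rate. We let $A$ and $V$ depend on $\lambda$, provided that $hA$ and $h^2V$ converge, uniformly with all derivatives, to limits $\mathbf A$ and $\mathbf V$. This includes fixed fields, and fields strong enough to bend the limit orbits. A subscript $\Sigma$ denotes the tangential part of a vector field along $\Sigma$.

We begin with the effective Hamiltonian. Let $W$ be generic, and let $S_0\subset\Sigma$ be the set where some frequency is multiple. Outside $S_0$, order the frequencies and choose local unit eigenvectors $\nu_j$. For $\alpha\in\{0,1,2,\dots\}^m$ define
\[
  (T\psi)_\alpha(\sigma)=\int_{N_\sigma\Sigma}\big(\chi\,e^{-i\gamma}\,\mathfrak j^{1/2}\psi\big)(\sigma+y)\prod_{j=1}^m(\lambda^2\omega_j)^{1/4}\,\mathsf h_{\alpha_j}\big(\lambda\omega_j^{1/2}\langle\nu_j,y\rangle\big)\,dy .
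\]
Here the $\mathsf h_k$ are the normalized Hermite functions, $\chi$ is a cutoff to a tubular neighborhood that equals $1$ near $\Sigma$, $\mathfrak j$ is the Jacobian of $(\sigma,y)\mapsto\sigma+y$, and $\gamma(\sigma+y)=\langle A(\sigma),y\rangle$. Reversing $\nu_j$ multiplies $(T\psi)_\alpha$ by $(-1)^{\alpha_j}$. So $(T\psi)_\alpha$ is a section of a flat line bundle over $\Sigma\setminus S_0$. On the direct sum of the $L^2$-spaces of these bundles we consider
\[
  \boxed{H_\eff=\bigoplus_\alpha\Big((i\nabla_\Sigma+A_\Sigma)^2+V|_\Sigma+\lambda^2\sum_{j=1}^m(2\alpha_j+1)\omega_j\Big).}
\]
Each summand is the Friedrichs extension from sections with compact support in $\Sigma\setminus S_0$.

\begin{thm}\label{t:norm}
Let $W$ be generic and consider the quantum regime. Fix $E$, and let $\Theta$ be the spectral projection of $H_\lambda$ onto $(-\infty,E\lambda^2]$. There are constants $C$ and $\lambda_0$ such that, for all $\lambda>\lambda_0$ and $t\in\R$,
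\begin{equation}\label{main}
  \lambda^{-n}\big\|\big(Te^{-itH_\lambda}-e^{-itH_\eff}T\big)\Theta\big\|_\HS^2\le C\big(\lambda^{-1}+\lambda^{1/2}|t|\big).
\end{equation}
The time scale is optimal. For a circle in $\R^3$ there are a generic $W$ and an $E$ such that the supremum of the left-hand side over $|t|\le\lambda^{-1/2}$ stays bounded away from zero.
\end{thm}

If $E>\min_\Sigma(\mathbf V+\tr\Omega)$, the rank of $\Theta$ is of order $\lambda^n$. The Hilbert--Schmidt norm in \eqref{main} then measures the mean square error over any orthonormal basis of the low energy states. The curvature potential of \cite{JK,daC,O} does not appear because it is bounded and the times are short. For the same reason, adding bounded potentials to $H_\eff$ does not repair the example.

We turn to individual states and to all energies. Now $W$ need not be generic. We call $\sigma\in\Sigma$ \emph{tame} if, on some neighborhood of $\sigma$, the following two conditions hold:
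\begin{enumerate}[(a)]
\item $\Omega=\sum_{j=1}^q\omega_j\Pi_j$, with smooth functions $\omega_j$ and smooth nonzero complementary orthogonal projections $\Pi_j$.
\item There are finitely many smooth hypersurfaces, the \emph{walls}, that contain the zeros of every $\omega_i-\omega_j$ with $i\ne j$, and of every $\omega_i+\omega_j-\omega_l$ that is not identically zero.
\end{enumerate}
Let $S$ be the closed set of points that are not tame. We call $(\sigma,p)\in T^*\Sigma\cong T\Sigma$ \emph{regular} if $\sigma$ is tame and the neighborhood and walls can be chosen so that $p$ is transversal to each wall through $\sigma$.

The decomposition in (a) is unique up to order. Attach an \emph{action} $I_j\in\R$ to each term. The triples $(\sigma,p,I)$ with $\sigma\notin S$ form a manifold $\cX$, on which we consider the energy
\[
  \boxed{e(\sigma,p,I)=|p|^2+\mathbf V(\sigma)+2\sum_jI_j\,\omega_j(\sigma).}
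\]
Let $\Phi_t$ be the Hamiltonian flow of $e$ in the magnetic field $d\mathbf A_\Sigma$, with $I$ constant and the $\omega_j$ continued smoothly along the orbit. An orbit is \emph{regular} on a time interval if it exists there and consists of regular points.

\begin{prop}\label{p:regular}
Suppose that $W$ is generic, or that $\Sigma$ is real analytic and $W$ is real analytic near $\Sigma$. Then, for every choice of actions $I$, the orbit of almost every $(\sigma,p)$ is regular for all times.
\end{prop}

To compare wave functions with orbits, write a point near $\Sigma$ as $\sigma+y$ with $y$ normal, and let $D=h(-i\nabla-A)$. We quantize $p$ as the component of $D$ tangent to $\Sigma$ at $\sigma$, and $I_j$ as
\[
  \tfrac12\big(\omega_j\,\eps^{-2}|\Pi_jy|^2+\omega_j^{-1}|\Pi_jD|^2\big).
\]
An \emph{observable} is a smooth function $F$ on $\cX$ that is polynomial in $(p,I)$ and vanishes for $\sigma$ outside a compact subset of $\Sigma\setminus S$. Substituting these operators and multiplying by $\chi$ gives an operator $\widehat F$. The order of the factors does not affect the limits below. A family of unit vectors $\psi=\psi_\lambda$ is \emph{admissible} if, for some $E$,
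\begin{equation}\label{adm}
  \limsup_{\lambda\to\infty}\|P^k\psi\|\le E^k\qquad\text{for all }k.
\end{equation}
We say that $\psi$ \emph{converges to} a measure $\mu$ on $\cX$, supported where $I_j\ge0$ and $e$ is bounded, if $\langle\psi,\widehat F\psi\rangle\to\int F\,d\mu$ for all observables. From now on we use the time scale on which the speed is of order one, and write
\[
  \psi(t)=e^{-itP/h}\psi=e^{-ihtH_\lambda}\psi .
\]
Let $\mathbf e_1,\dots,\mathbf e_q$ be the standard basis of $\R^q$, and let $K$ be the span of the vectors $\mathbf e_i+\mathbf e_j-\mathbf e_l$ for which $\omega_i+\omega_j-\omega_l$ vanishes identically. For generic $W$ we have $K=0$.

\begin{thm}\label{t:flow}
In either regime, let $\psi$ be an admissible family that converges to a probability measure $\mu_0$. Suppose that $\mu_0$-almost every orbit is regular on $[0,t_1]$. Then
\[
  \sup_{t\in[0,t_1]}\Big|\langle\psi(t),\widehat F\psi(t)\rangle-\int F\circ\Phi_t\,d\mu_0\Big|\longrightarrow0
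\]
for every observable $F$ that is invariant under translations of $I$ by $K$. In particular, the density $|\psi(t)|^2$ converges weakly to the distribution of the position under $(\Phi_t)_*\mu_0$.
\end{thm}

An exact resonance may exchange action between the normal modes. But it does so in the directions $K$, and this does not change the force.

Finally we consider the basic orbits that are not regular. We call $\sigma_*$ \emph{conical} if exactly two frequencies coincide there, no relation $\omega_i+\omega_j=\omega_l$ holds there, and the two entries $f=(f_1,f_2)$ of the traceless $2\times2$ block have independent differentials. The two frequencies are then $\omega_\pm=\omega_0\pm|f|$. Fix a momentum $p_*$ at $\sigma_*$ with
\[
  v\coloneqq|df(2p_*)|>0 .
\]
Fix also the actions of the simple frequencies and the sum $I_++I_-$, and put $M=(I_+-I_-)/2$. In the classical regime the actions are nonnegative, and we write $I_++I_-=2j$, so that $M\in[-j,j]$. In the quantum regime they lie in $\{\frac12,\frac32,\dots\}$, and we write $I_++I_-=2j+1$, so that $M\in\{-j,-j+1,\dots,j\}$.

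We will see that, for a small $\tau>0$ and each $M$, exactly one orbit $z_M^-(t)$, $-\tau\le t<0$, arrives at $(\sigma_*,p_*)$ at time $0$, and exactly one orbit $z_M^+(t)$, $0<t\le\tau$, leaves it. Let $d^j_{M'M}(\theta)$ be Wigner's rotation matrix. Thus $|d^j_{M'M}(\theta)|^2$ is the probability that a spin $j$ with component $M$ along one axis has component $M'$ along an axis at angle $\theta$ to the first.

\begin{thm}\label{t:cone}
Fix $M$. Let $\psi$ be an admissible family such that $\psi(-\tau)$ converges to the point mass at $z_M^-(-\tau)$. Every subsequence has a further subsequence along which, for all $0<t\le\tau$,
\[
  \psi(t)\quad\text{converges to}\quad\int\delta_{z^+_{M'}(t)}\,w(dM'),
\]
where $w$ is a probability measure that does not depend on $t$. The measures $w$ that arise in this way are exactly the following:
\begin{enumerate}[\rm (i)]
\item In the quantum regime, those of the form
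\begin{equation}\label{law}
  \boxed{w(M')=\int_0^\pi|d^j_{M'M}(\theta)|^2\,\nu(d\theta),}
\end{equation}
where $\nu$ is a probability measure on $[0,\pi]$.
\item In the classical regime, all probability measures on $[-j,j]$.
\end{enumerate}
\end{thm}

The proof identifies the angle. The part of the wave function that passes the crossing at distance $|f|=b\sqrt\eps$ has
\begin{equation}\label{LZ}
  \sin^2(\theta/2)=e^{-2\pi b^2/v}.
\end{equation}
Formula \eqref{law} is a real restriction. For instance, if the particle arrives with one quantum in each of the two modes, then $j=1$ and $M=0$, and the outgoing orbits $M'=1$ and $M'=-1$ are equally likely, however the state was prepared. We make no claim about orbits that are tangent to a wall or to the crossing set, or that meet a more degenerate point of $S$.

Here is an outline of the method. As in \cite{FH,O}, we dilate the normal variables and remove the normal component of $A$ on $\Sigma$ by a gauge transformation. We then work in an algebra of differential operators in which the estimates are uniform in $\hbar$.

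For Theorem \ref{t:norm} we remove the coupling between levels, with all small divisors regularized at the scale $\sqrt\eps$. What is left is large near the crossings, but small in trace norm. This is a quantum version of averaging in the mean, as developed by Kasuga and Neishtadt (see \cite{LM}). For Theorem \ref{t:flow} we take weak limits, as Bornemann \cite{B} does in the classical problem. For Theorem \ref{t:cone} we use Schwinger's representation of a spin by two oscillators. A Morawetz estimate confines the transitions to a $\sqrt\eps$-neighborhood of the crossing. There we pass to a rescaled measure, an idea of Fermanian Kammerer and G\'erard \cite{FG}, and arrive at the spin problem solved by Majorana \cite{M}.

\section{Coordinate expressions}\label{s:coord}

\subsection{The Hamiltonian}

Let $x$ be local coordinates on $\Sigma$, and let $\nu_1,\dots,\nu_m$ be a smooth orthonormal normal frame, in which we regard $\Omega$ as a matrix. We give the point $\sigma(x)+\Omega^{-1/2}\sum_ay_a\nu_a$ the coordinates $(x,Y)$, where $y=\eps Y$. The Euclidean metric has the form
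\[
  G_{ik}(x,y)\,dx^idx^k+\big\langle dy+\Gamma_iy\,dx^i,\ \Omega^{-1}(dy+\Gamma_ky\,dx^k)\big\rangle .
\]
Here $G(x,0)$ is the metric of $\Sigma$, and the matrices $\Gamma_i(x)$ describe the normal connection. We conjugate $P$ by $e^{i\gamma}$ and by the square root of the density, so that it acts on $L^2(dx\,dY)$. Set
\[
  p_i=h(-i\partial_{x_i}-A_{\Sigma,i}),\qquad\eta_a=-i\hbar\,\partial_{Y_a}.
\]
The normal component of $A-\nabla\gamma$ vanishes on $\Sigma$. Hence the Weyl symbol of $P$ is
\[
  G^{ik}(x,\eps Y)\pi_i\pi_k+\langle\eta',\Omega\eta'\rangle+h^2V+\eps^{-2}W+O(h^2),
\]
where $\eta'=\eta+O(\eps Y)$ and $\pi_i=p_i-\eps\langle\Gamma_iY,\eta'\rangle+O(\eps Y)$. The $O$-terms are smooth functions of $(x,\eps Y)$, uniformly in $\lambda$.

Let $\cA$ be the algebra of families of operators of the form
\[
  \sum c(x,\eps Y)\,Y^\alpha\eta^\beta p^{\beta'},
\]
where the sum is finite and the coefficients stay bounded in $C^\infty$ as $\lambda\to\infty$. When such an operator acts on a state, a cutoff to the chart is understood. We do not write the cutoff in $\eps Y$, since its derivatives belong to $\eps^k\cA$ for all $k$. Taylor's formula gives
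\begin{equation}\label{exp}
  \boxed{P=P_0+\eps P_1+\eps^2P_2,\qquad P_0=|p|^2+h^2V|_\Sigma+\langle\eta,\Omega\eta\rangle+\langle Y,\Omega Y\rangle .}
\end{equation}
Here $|p|^2$ is $h^2$ times the magnetic Laplacian of $\Sigma$, and $P_2\in\cA$. The operator $P_1$ is a sum of Weyl ordered monomials of the types
\begin{equation}\label{types}
  Y,\quad Yp,\quad Ypp,\quad YYY,\quad Y\eta,\quad Y\eta p,
\end{equation}
with coefficients depending on $x$.

\subsection{Commutators}

Since $h=\eps\hbar$, we have
\[
  [\cA,\cA]\subset\hbar\cA,\qquad[c(x),\cA]\subset h\cA,\qquad[p_i,\cA]\subset h\cA .
\]
So the time derivative of $Q\in\cA$ is
\begin{equation}\label{dot}
  \dot Q\coloneqq\frac ih[P,Q]=\frac ih[P_0,Q]+\frac i\hbar[P_1,Q]\pmod{\eps\cA}.
\end{equation}
We call $Q$ \emph{slow} if $\dot Q\in\cA$. The slow operators form an algebra that contains $c(x)$ and $p_i$.

Near a tame point we choose the frame adapted to the $\Pi_j$, and put $I_j=\frac12\sum(Y_a^2+\eta_a^2)$, with the sum taken over the $j$th block. Then
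\[
  P_0=|p|^2+h^2V|_\Sigma+2\,\omega\cdot I .
\]
The $I_j$ commute with each other and with $x$ and $p$, so they are slow. Modulo $\eps\cA$, the operators $p$ and $I$ agree with those of Section \ref{s:main}.

We say that $Q$ has \emph{charge} $k\in\mathbb Z^q$ if $[I_j,Q]=\hbar k_jQ$ for all $j$. Expanding in $Y_a\pm i\eta_a$, we obtain
\[
  P_1=\sum_{|k|_1\le3}P_{1,k},\qquad\text{where $P_{1,k}$ has charge $k$.}
\]
The frequencies are positive. So for $0<|k|_1\le3$, the function $k\cdot\omega$ can have a zero only if it is $\pm(\omega_i-\omega_j)$ or $\pm(\omega_i+\omega_j-\omega_l)$. If all the frequencies are simple, then $P_{1,0}=0$. Indeed, the first four types in \eqref{types} have odd $|k|_1$, the monomial $Y_a\eta_b$ with $a\ne b$ has the charges $\pm\mathbf e_a\pm\mathbf e_b$, and $Y_a\eta_a+\eta_aY_a$ has the charges $\pm2\mathbf e_a$.

\subsection{Conical points}\label{s:conecoord}

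Near a conical point we choose a smooth frame in which
\[
  \Omega=(\omega_0+f_1\tau_1+f_2\tau_2)\oplus\diag(\omega_3,\dots,\omega_m),\qquad
  \tau_1=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\quad\tau_2=\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
After a constant rotation of the frame we have $df(2p_*)=(v,0)$. We take coordinates centered at $\sigma_*$ with $x_1=f_1$ and $x_2=f_2$, and we regard $f$ as the vector $(x_1,x_2,0)\in\R^3$. Let $\tau_3=-i\tau_1\tau_2$, let $a$ be the column with entries $(Y_l+i\eta_l)/\sqrt2$ for $l=1,2$, and set
\[
  J_k=\tfrac12a^*\tau_ka,\qquad I_0=a^*a+\hbar .
\]
Then $[\mathbf u\cdot J,\mathbf u'\cdot J]=i\hbar(\mathbf u\times\mathbf u')\cdot J$ for $\mathbf u,\mathbf u'\in\R^3$. The operator $I_0$ commutes with $J$, and $J/\hbar$ is a spin $\ell$ on the eigenspace $I_0=\hbar(2\ell+1)$. We have
\begin{equation}\label{Pcone}
  \boxed{P_0=|p|^2+h^2V|_\Sigma+2\omega_0I_0+2\sum_{l\ge3}\omega_lI_l+4f\cdot J .}
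\end{equation}
The operators $I_0$ and $I_l$ with $l\ge3$ are slow. Where $f\ne0$, the quantity $M$ is represented by $\bn\cdot J$, with $\bn=f/|f|$.

\section{Generic and analytic potentials}\label{s:generic}

List all $m$ frequencies in increasing order. Let $r(\sigma)$ be the minimum of $1$ and the numbers $\omega_{j+1}-\omega_j$. Let $s(\sigma)$ be the minimum of $1$ and the numbers $|\omega_i+\omega_j-\omega_l|$.

\begin{lem}[Volume bounds]\label{l:vol}
If $W$ is generic, then $\vol\{r<\rho\}\le C\rho^2$ and $\vol\{s<\rho\}\le C\rho$ for all $\rho>0$.
\end{lem}

\begin{proof}
It suffices to work near a point $\sigma_0$ and with small $\rho$. The functions in the definition of genericity are part of a coordinate system there. Under Lebesgue measure on traceless symmetric matrices, the eigenvalues have a density proportional to $\prod_{i<j}|\omega_i-\omega_j|$. This gives the first bound. A function $\omega_i+\omega_j-\omega_l$ that vanishes at $\sigma_0$ is the sum of a function of the $\Omega_a^\circ$ and a nonzero linear form in the other coordinates. This gives the second bound.
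\end{proof}

\begin{proof}[Proof of Proposition \ref{p:regular}]
Call a set \emph{thin} if it lies in a countable union of submanifolds of codimension at least two. We first show that $S$ is thin. For generic $W$, the definition shows that $S\subset S_0$ and that $S_0$ is thin.

In the analytic case we use Rellich's argument (compare \cite{KP}). Let $F$ be a vector valued analytic function on a connected open set, not identically zero. We claim that near each point outside a thin set, $F=x_1^kF_1$ in suitable analytic coordinates, where $k\ge0$ and $F_1$ has no zeros. Indeed, the zeros of $F$ lie in the countably many hypersurfaces on which some derivative of a component vanishes with nonzero gradient. Along a small connected piece of such a hypersurface, divide $F$ by the highest possible power of a defining function. The quotient does not vanish identically on the piece, so its zeros there form a thin set.

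It follows, by induction on the size, that an analytic symmetric matrix has local analytic orthonormal eigenframes outside a thin set. If its traceless part vanishes identically, there is nothing to prove. Otherwise we apply the claim to the traceless part. The matrix $F_1$ is nowhere scalar, so locally it splits analytically into smaller blocks, to which the induction hypothesis applies. Grouping identical eigenvalues of $\Omega$ now gives (a). The claim, applied to the functions in (b), gives (b) outside another thin set. So $S$ is thin.

Next we show that almost no orbit reaches $S$, by an argument of Aizenman \cite{A}. Fix $I$, a time $t_1$, and a compact set of initial points over $\Sigma\setminus S$. The orbits run in a finite covering of $T^*(\Sigma\setminus S)$, have bounded speed, and preserve Liouville measure. An orbit can cease to exist only by converging to $S$. Since $S$ is thin, we can cover it by balls of radii $\rho_i$ with $\sup\rho_i$ and $\sum\rho_i^{n-1}$ as small as we like. An orbit that reaches the $i$th ball spends a time at least $c\rho_i$ in the doubled ball. The pairs (initial point, time) for which the orbit is in the doubled ball and $|t|\le t_1$ have measure at most $Ct_1\rho_i^n$. So the initial points of the orbits that reach $S$ have measure at most $Ct_1\sum\rho_i^{n-1}$, and hence measure zero.

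Finally, countably many walls suffice. The points $(\sigma,p)$ with $\sigma$ on a given wall and $p$ tangent to it form a submanifold of codimension two. The orbits through it fill a null set.
\end{proof}

\section{Energy bounds}\label{s:ebounds}

\begin{lem}[Energy bounds]\label{l:e}
Let $Q\in\cA$.
\begin{enumerate}[\rm (i)]
\item There are $k$ and $C$ such that $\|Q\psi\|\le C(\|\psi\|+\|P^k\psi\|)$ for all large $\lambda$. In particular, for an admissible family, $\|Q\psi(t)\|$ is bounded uniformly in $t$.
\item In the quantum regime, for every bounded measurable function $\kappa\ge0$ on $\Sigma$,
\[
  \|\kappa^{1/2}Q\Theta\|_\HS^2\le C\eps^{-n}\int_\Sigma\kappa .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Near $\Sigma$, Taylor's formula gives $W(\sigma+y)=|By|^2$ with a smooth invertible matrix $B$. Patching $By$ with $W^{1/2}$, we can write $W=\sum_aF_a^2$, where the $F_a$ are bounded with all derivatives. Near $\Sigma$, the normal coordinates are combinations of the $F_a$ with smooth coefficients.

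Let $Z_i$ run through the components of $D$ and the functions $F_a/\eps$. Then $P=\sum Z_i^2+h^2V$, and $Q$ is a combination of words in the $Z_i$ with bounded coefficients. The $Z_i$ are symmetric. Their commutators with each other, and with functions that are bounded with all derivatives, are again such functions, uniformly in $\lambda$. Hence the sum of $Z_{\mathbf w}^*Z_{\mathbf w}$ over all words $\mathbf w$ of length $k$ equals $P^k$ plus words of length at most $2k-1$. Let $N_k$ be the sum of $\|Z_{\mathbf w}\psi\|^2$ over the words of length at most $k$. Then
\[
  N_k\le|\langle\psi,P^k\psi\rangle|+C(N_kN_{k-1})^{1/2},
\]
and (i) follows by induction.

By (i) and the Sobolev inequality in $x$ at the scale $\eps$, the map
\[
  \psi\mapsto(|Y|^2+|\eta|^2)^m(Q\Theta\psi)(x,\cdot)\in L^2(\R^m)
\]
has norm at most $C\eps^{-n/2}$ for each $x$. The operator $(|Y|^2+|\eta|^2)^{-m}$ is Hilbert--Schmidt. So $\psi\mapsto(Q\Theta\psi)(x,\cdot)$ has Hilbert--Schmidt norm at most $C\eps^{-n/2}$. Squaring and integrating against $\kappa$ gives (ii).
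\end{proof}

By (i), $T$ is isometric on the range of $\Theta$ up to $O(\eps^k)$ for all $k$. So (ii) shows that the rank of $\Theta$ is $O(\lambda^n)$. The lower bound mentioned after Theorem \ref{t:norm} follows from the min-max principle and \eqref{exp}, with trial functions $u(x)e^{-|Y|^2/2}$ built from the low Dirichlet modes $u$ of a small cube.

\begin{lem}[Limit measures]\label{l:mu}
Let $\psi$ be admissible. Every subsequence has a further subsequence along which $\psi(t)$ converges to a measure $\mu_t$, locally uniformly in $t$. The measures $\mu_t$ have mass at most one, depend weakly continuously on $t$, and are supported where $|e|\le E$ and $I_j\ge0$. In the quantum regime, the action of a simple frequency takes values in $\{\frac12,\frac32,\dots\}$.
\end{lem}

\begin{proof}
Each $\widehat F$ is slow. By Lemma \ref{l:e} the functions $\langle\psi(t),\widehat F\psi(t)\rangle$ are bounded and uniformly Lipschitz in $t$. So a subsequence converges locally uniformly for all $F$.

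Fix $t$ and a real cutoff $c(x)$ in a tame chart. Take the Husimi distribution of $c\psi(t)$ in $(x,p)$, jointly with the spectral measure of the commuting operators $I_j$. This is a positive measure, and its integral against $F$ is $\langle\psi(t),c^2\widehat F\psi(t)\rangle+o(1)$. All its moments are bounded, so the limit functional is given by a positive measure. The integral of $e^{2k}$ against this measure is $\lim\langle c^2\psi(t),P^{2k}\psi(t)\rangle\le CE^{2k}$. So it is supported in $|e|\le E$, and is therefore determined by the functional. Thus the local measures fit together. The claims about $I_j$ follow from the spectrum of the oscillator.
\end{proof}

\section{Propagation bounds}\label{s:pbounds}

In this section $\psi$ is admissible, and we work along a subsequence as in Lemma \ref{l:mu}.

\subsection{Regular orbits}

The space $K$ is locally constant on $\Sigma\setminus S$, and $e$ is invariant under $K$. So $\Phi_t$ acts on $\cX/K$. Let $\bar\mu_t$ be the image of $\mu_t$ in this quotient.

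\begin{lem}[Transport]\label{l:transport}
For all $t_0$ and $t$, the measure $\bar\mu_{t_0+t}$ dominates the image under $\Phi_t$ of the restriction of $\bar\mu_{t_0}$ to the points whose orbits are regular between times $0$ and $t$.
\end{lem}

\begin{proof}
We work in a tame chart and on a bounded time interval, and write $\langle Q\rangle=\langle\psi(t),Q\psi(t)\rangle$. Let $g(t,x,p)$ be a polynomial in $p$ with coefficients in $C_0^\infty$. Let $G(I)$ be a polynomial invariant under $K$. By \eqref{dot},
\begin{equation}\label{tr1}
  \frac d{dt}\langle\widehat g\,G(I)\rangle=\big\langle\widehat{\mathcal L(gG)}\big\rangle+\sum_k\langle\widehat g\,Q_k\rangle+o(1),\qquad Q_k=\frac i\hbar[P_{1,k},G(I)]\in\cA .
\end{equation}
Here $\mathcal L$ is $\partial_t$ plus the generator of $\Phi_t$. Since $G(I)P_{1,k}=P_{1,k}G(I+\hbar k)$, we have $Q_k=0$ for $k\in K$.

Let $k\notin K$. By the Cauchy--Schwarz inequality and Lemma \ref{l:e},
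\[
  \limsup\Big|\int\langle\widehat g\,Q_k\rangle\,dt\Big|\le C\|g\|_{L^2(d\mu_t\,dt)} .
\]
So along a further subsequence, the integral converges for all $g$ to $\iint g\,q_k\,d\mu_t\,dt$, where $q_k(t,x,p)$ is square integrable. The operator $Q_k$ has charge $k$, and therefore
\[
  \eps\,\frac d{dt}\langle\widehat g\,Q_k\rangle=2i\,\langle(k\cdot\omega)\,\widehat g\,Q_k\rangle+O(\eps).
\]
Integration in $t$ gives $(k\cdot\omega)q_k=0$. So $q_k$ vanishes off the walls. Passing to the limit in \eqref{tr1}, we find
\begin{equation}\label{tr2}
  \iint\Big(\mathcal L(gG)+g\sum_kq_k\Big)\,d\mu_t\,dt=0 .
\end{equation}
As $p$ is bounded on the support of $\mu_t$, this extends to all $g\in C_0^\infty$.

For $G=1$ all the $q_k$ vanish. Let $\{u(x)=0\}$ be a wall, with $du\ne0$. Take $\zeta\in C_0^\infty(\R)$ with $\zeta'(0)=1$, replace $g$ by $g\,\rho\,\zeta(u/\rho)$ in \eqref{tr2}, and let $\rho\to0$. We get
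\[
  \iint_{\{u=0\}}g\;du(2p)\,d\mu_t\,dt=0\qquad\text{for all }g .
\]
So the set where $\sigma$ lies on a wall and $p$ is transversal to it is null for $d\mu_t\,dt$. Hence the $q_k$ vanish near every regular point. By density and a partition of unity,
\[
  \iint\mathcal LF\,d\bar\mu_t\,dt=0
\]
for all smooth $F$ with compact support in the regular part of $\R\times\cX/K$.

The regular part is open. If $F$ is supported near the end point of a regular orbit, we can transport it backwards by the flow and insert a cutoff in time. This gives $\int F\,d\bar\mu_{t_0+t}=\int F\circ\Phi_t\,d\bar\mu_{t_0}$, which proves the lemma.
\end{proof}

\subsection{Passage through a conical point}

We use the notation of Section \ref{s:conecoord}. Let $\hat v_i=\frac ih[P_0,x_i]$ be the velocity operators. They are slow and symmetric. Their values at $(\sigma_*,p_*)$ form the vector $v_*=(v,0,\dots)$.

We call $\psi$ \emph{focused} if $|\psi(0)|^2$ concentrates at $\sigma_*$ and $\|(Q-Q_*)\psi(0)\|\to0$ for $Q=p_i,I_0,I_3,\dots,I_m$, where $Q_*$ denotes the value fixed before Theorem \ref{t:cone}. For a slow operator $Q$, the function $\|Q\psi(t)\|$ is uniformly Lipschitz. So a focused family satisfies
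\begin{equation}\label{focus}
  \|(Q-Q_*)\psi(t)\|\le C|t|+o(1),\qquad\|(x-tv_*)\psi(t)\|\le Ct^2+o(1).
\end{equation}
The first bound also holds for $Q=\hat v_i$, and the second follows from this case by integration. By Lemma \ref{l:e} and the inequality $\|Q'u\|^2\le\|Q'^*Q'u\|\,\|u\|$, these vectors remain small after we apply any $Q'\in\cA$.

\begin{lem}[Incoming and outgoing orbits]\label{l:funnel}
For small $\tau$, the orbits $z_M^\pm$ exist, are unique, and are regular. If $\psi$ is focused, there are probability measures $w^\pm$ such that
\[
  \mu_t=\int\delta_{z^\pm_M(t)}\,w^\pm(dM)\qquad\text{for }0<\pm t\le\tau .
\]
\end{lem}

\begin{proof}
We treat positive times. Consider the orbits that start at a small time $t_0\ge0$ with
\begin{equation}\label{near}
  |x-t_0v_*|\le t_0^{3/2}\qquad\text{and}\qquad|Q-Q_*|\le t_0^{1/2}\quad\text{for }Q=p_i,I_0,I_3,\dots,I_m .
\end{equation}
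The force is bounded. So for small $\tau$ they satisfy $x_1\ge vt/2$ up to time $\tau$, and they are regular for $t>0$. In this half space the force has Lipschitz constant $C/t$ in $x$.

Take two such orbits with $t_0=0$ and the same actions, and let $\Delta(t)$ be the largest difference of their momenta up to time $t$. Their positions differ by at most $Ct\Delta(t)$. Hence $\Delta(t)\le C\int_0^t\Delta$, and $\Delta=0$. This is uniqueness. By the Arzel\`a--Ascoli theorem $z_M^+$ exists, and the orbits \eqref{near} approach the corresponding $z_M^+$ uniformly as $t_0\to0$.

By \eqref{focus} and Chebyshev's inequality, $\mu_{t_0}$ gives mass $1-O(t_0)$ to the set \eqref{near}. Apply Lemma \ref{l:transport}, and let $t_0\to0$ along a sequence for which the distribution of $M$ converges. This shows that $\mu_t$ dominates a probability measure of the stated form, and so equals it.
\end{proof}

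For the rest of the section $\psi$ is focused. By a diagonal argument we choose $\delta=\delta_\lambda\to0$ so slowly that $\delta/\sqrt\eps\to\infty$ and the following holds. At the times $\pm\delta$, the state is concentrated in $\{\pm x_1\ge v\delta/4\}$ up to $o(1)$, and the moments of $\bn\cdot J$ there converge to those of $w^\pm$. With the cutoff to the chart understood, we put
\[
  \varphi(t)=v^{-1}\hat v_1\psi(t).
\]
By \eqref{focus}, $\varphi-\psi\to0$ uniformly for $|t|\le\delta$. The factor $\hat v_1$ suppresses any small part of the state that lingers at the crossing.

Let $\cA'$ be the algebra generated by $\cA$ and the functions $c(x)$ with $|\partial^\alpha c|\le C_\alpha\eps^{-|\alpha|/2}$. For such $c$ we have $\frac ih[P_0,c]=\sum_i(\partial_ic)\hat v_i$ modulo $\cA'$. Moreover $[\cA,\cA']\subset\hbar\cA'$. So for $B\in\cA'$, and $u=Q\psi(t)$ with $Q$ slow,
\begin{equation}\label{heis}
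  \frac d{dt}\langle u,Bu\rangle=\Big\langle u,\frac ih[P_0,B]u\Big\rangle+O(1).
\end{equation}
Terms of size $O(1)$ disappear after integration over $[-\delta,\delta]$.

\begin{lem}[Time spent in a slab]\label{l:slab}
Let $Q$ be a polynomial in $p$ and $I_0$ whose coefficients are smooth in $x$. Uniformly for $\sqrt\eps\le\rho\le1$,
\[
  \int_{-\delta}^\delta\|\mathbf 1_{|x_1|\le\rho}\,Q\varphi\|^2\,dt\le C\rho\Big(\sup_{|t|\le\delta}\|Q\psi(t)\|+\delta\Big).
\]
\end{lem}

\begin{proof}
Let $g$ be smooth, nondecreasing and constant outside $[-2,2]$, with $g'\ge1$ on $[-1,1]$. For $B=g(x_1/\rho)\hat v_1$ we have, since $h\le\rho^2$,
\[
  \frac ih[P_0,B]=\rho^{-1}\,\hat v_1\,g'(x_1/\rho)\,\hat v_1\pmod{\cA'},
\]
uniformly in $\rho$. Integrate \eqref{heis} with $u=Q\psi$. The boundary terms are at most $C\|u\|$. Since $[Q,\hat v_1]\in h\cA$, the claim follows.
\end{proof}

At each $x$, a polynomial in $J$ is bounded by a power of $1+I_0$. So we may insert such polynomials in the lemma. By the Cauchy--Schwarz inequality, the lemma also allows us to replace $\hat v$ by $v_*$, and $I_0$ by its limit value, in expressions $\eps^{-1/2}\int\langle\varphi,\cdots\varphi\rangle\,dt$ with bounded coefficients supported in a slab of width $O(\sqrt\eps)$.

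Let $X=f/\sqrt\eps$, which we also regard as a point of $\R^2$. We will use three smooth cutoffs $\zeta(X)$. The \emph{radial} one equals $0$ for $|X|\le1$ and $1$ for $|X|\ge2$. The \emph{left} one is a nonincreasing function of $X_1$ that equals $1$ for $X_1\le-2$ and $0$ for $X_1\ge-1$. The \emph{right} one is its mirror image. Let $\zeta_\pm$ be the value of $\zeta$ for $\pm X_1\ge2$, and put $\zeta_R(X)=\zeta(X/R)$ for $R\ge1$.

\begin{lem}[No transitions away from the crossing]\label{l:outer}
For each of the three cutoffs and each polynomial $F$,
\[
  \zeta_+\int F\,dw^+-\zeta_-\int F\,dw^-=\eps^{-1/2}\int_{-\delta}^\delta\big\langle\varphi,\,v\,(\partial_{X_1}\zeta_R)\,F(\bn\cdot J)\,\varphi\big\rangle\,dt+O(R^{-2})+o(1).
\]
Here $o(1)$ tends to zero as $\lambda\to\infty$ with $R$ fixed.
\end{lem}

\begin{proof}
Put $F_0=F(\bn\cdot J)$, which commutes with $f\cdot J$, and set
\[
  \mathbf c_i=-\frac{\bn\times\partial_i\bn}{4|f|},\qquad C_i=\frac d{ds}F\big((\bn+s\mathbf c_i)\cdot J\big)\Big|_{s=0},\qquad F_1=\sum_iC_i\hat v_i .
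\]
Then $4f\times\mathbf c_i=\partial_i\bn$. Since
\begin{equation}\label{precess}
  \frac i\hbar[4f\cdot J,\mathbf u\cdot J]=-4(f\times\mathbf u)\cdot J,
\end{equation}
we obtain $\frac i\hbar[4f\cdot J,C_i]=-\partial_iF_0$. The coefficients of $C_i$ are $O(|f|^{-2})$, and each derivative costs a factor $|f|^{-1}$. Thus $B=\zeta_R(F_0+\eps F_1)$ belongs to $\cA'$. In the commutator with \eqref{Pcone}, the two terms $\pm\sum_i(\partial_iF_0)\hat v_i$ cancel. Modulo $\cA'$ we are left with
\[
  \frac ih[P_0,B]=\eps^{-1/2}\sum_{i=1,2}(\partial_{X_i}\zeta_R)F_0\,\hat v_i+B' .
\]
Here $B'$ is a polynomial in $p$ and $J$ whose coefficients are $O(\eps|f|^{-3})$ and vanish for $|f|<R\sqrt\eps$.

We integrate \eqref{heis} with $u=\varphi$. By Lemma \ref{l:slab}, applied with $\rho=2^lR\sqrt\eps$, the contribution of $B'$ is at most $C\sum_l\eps\rho^{-3}\rho\le CR^{-2}$. In the first term we replace $(\hat v_1,\hat v_2)$ by $(v,0)$. By the choice of $\delta$, the boundary terms converge to $\zeta_\pm\int F\,dw^\pm$.
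\end{proof}

\section{Proof of Theorem \ref{t:norm}}\label{s:proof1}

Here $\hbar=1$ and $h=\eps$. We write $P_\eff=\eps^2H_\eff$ and keep the rescaled time. The right-hand side of \eqref{main} then becomes $C(\eps+\sqrt\eps\,|t|)$.

\begin{proof}[Proof of the estimate]
Outside $S_0$ we use the coordinates $(x,Y)$ of an eigenframe. We identify the space on which $P_\eff$ acts with functions of $(x,Y)$ by the Hermite expansion. Then $T$ is the passage to these coordinates, and $P_\eff$ acts as $P_0$.

An eigenframe differs from a smooth frame by an orthogonal matrix whose derivatives of order $l$ are $O(r^{-l})$. The derivatives of order $l\ge1$ of the frequencies are $O(r^{1-l})$. The change of frame replaces $p_i$ by $p_i+\eps\langle\Xi_iY,\eta\rangle$, where $\Xi_i=O(1/r)$ is antisymmetric. The added term has charges $\mathbf e_a-\mathbf e_b$ only. So \eqref{exp} holds in the eigenframe with the following bounds. The coefficients of $P_{1,k}$ are $O(1/r)$ if $k=\mathbf e_a-\mathbf e_b$, and $O(1)$ otherwise. Those of $P_2$ are $O(r^{-2})$. Each derivative costs a factor $1/r$.

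Choose a cutoff $\zeta(\sigma)$ that equals $0$ for $r\le\sqrt\eps$ and $1$ for $r\ge2\sqrt\eps$, with derivatives of order $l$ of size $O(\eps^{-l/2})$. A product of functions of the $(\omega_{j+1}-\omega_j)/\sqrt\eps$ will do. Recall that $P_{1,0}=0$, and define
\[
  \boxed{\Lambda=\sum_{k\ne0}\frac{k\cdot\omega}{2\big((k\cdot\omega)^2+\eps\big)}\,P_{1,k},\qquad\widetilde T=\zeta\,(1+\eps\Lambda)\,T .}
\]
The local expressions for $\Lambda$ are patched with a fixed partition of unity on $\Sigma$. The range of $\widetilde T\Theta$ lies in the domain of $P_\eff$.

For a function $\kappa$ on $\Sigma$, write $O(\kappa)$ for a finite sum of terms $cQ$, where $|c|\le C\kappa$ and $Q\in\cA$ in a smooth frame. On the support of $\zeta$ we have $\eps/r\le1$, so a monomial in the eigenframe variables is $O(1)$. Put
\[
  r_\eps=r+\sqrt\eps,\qquad s_\eps=s+\sqrt\eps,\qquad\kappa=\eps\,(r_\eps^{-3}+s_\eps^{-2}).
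\]
On the support of $\zeta$ we have $\Lambda=O(r_\eps^{-2}+s_\eps^{-1})$. In particular $\eps\Lambda=O(1)$, and $\widetilde T\Theta$ is uniformly bounded. Now
\begin{multline*}
  P_0\,\zeta(1+\eps\Lambda)-\zeta(1+\eps\Lambda)P\\
  =[P_0,\zeta](1+\eps\Lambda)+\eps\zeta\big([P_0,\Lambda]-P_1\big)-\eps^2\zeta\big(\Lambda P_1+(1+\eps\Lambda)P_2\big).
\end{multline*}
We claim that each of the three terms is $\eps\,O(\kappa)$. The first is $O(\sqrt\eps)$ and is supported where $r\le2\sqrt\eps$. The third is $\eps^2O(r_\eps^{-3}+r_\eps^{-1}s_\eps^{-1})$. In the second, commuting the operators $I_j$ in $P_0$ with $P_{1,k}$ produces the factor $2k\cdot\omega$. After we subtract $P_1$, this leaves
\[
  -\sum_{k\ne0}\frac\eps{(k\cdot\omega)^2+\eps}\,P_{1,k}=O(\kappa).
\]
The other parts of $[P_0,\Lambda]$ come from commutators of $p$ with functions of $x$ or with $p$. They are $\eps\,O(r_\eps^{-3}+r_\eps^{-1}s_\eps^{-1}+s_\eps^{-2})=O(\kappa)$. This proves the claim. Hence
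\[
  \cR\coloneqq(P_\eff\widetilde T-\widetilde TP)\Theta=\eps\,O(\kappa)\,\Theta .
\]
Lemma \ref{l:vol} gives $\int\kappa\le C\sqrt\eps$ and $\int\kappa^2\le C$. So by Lemma \ref{l:e}(ii), $\|\cR\|_\HS^2\le C\eps^{2-n}$. In the same way, $\widetilde T-T=O(\eps r_\eps^{-2}+\eps s_\eps^{-1})$ gives
\begin{equation}\label{n1}
  \|(\widetilde T-T)\Theta\|_\HS^2\le C\eps^{1-n}.
\end{equation}

Let $\Theta'$ be the spectral projection of $P_\eff$ onto $(-\infty,E+1]$. If $\psi$ is an eigenvector of $P$ in the range of $\Theta$, then $\|(1-\Theta')\widetilde T\psi\|\le\|\cR\psi\|$. Therefore
\begin{equation}\label{n2}
  \|(1-\Theta')\widetilde T\Theta\|_\HS^2\le C\eps^{2-n}.
\end{equation}
By the diamagnetic inequality, the kernel of the $\alpha$th summand of $e^{-P_\eff}$ is bounded by $Ce^{-c|\alpha|}$ times the heat kernel of $\Sigma$ at time $\eps^2$. Thus $\|\kappa^{1/2}\Theta'\|_\HS^2\le C\eps^{-n}\int\kappa$. We put one factor $\kappa^{1/2}$ next to $\Theta'$ and the other next to $\Theta$. This gives the trace norm bound
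\[
  \|\Theta'\cR\|_1\le C\eps^{1-n}\int\kappa\le C\eps^{3/2-n}.
\]
Let $Z(t)=\Theta'(\widetilde Te^{-itP/\eps}-e^{-itP_\eff/\eps}\widetilde T)\Theta$. By Duhamel's formula,
\[
  \|Z(t)\|_\HS^2\le\|Z(t)\|\,\|Z(t)\|_1\le C|t|\,\eps^{-1}\|\Theta'\cR\|_1\le C|t|\,\eps^{1/2-n}.
\]
Together with \eqref{n1} and \eqref{n2}, this proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of optimality]
Let $\Sigma$ be the unit circle in $\R^3$, with angle $x$, and let $y_1$ and $y_2$ be the radial and vertical displacements. Take $A=0$, $V=0$, $E=10$, and near $\Sigma$
\[
  W=\omega_1^2y_1^2+\omega_2^2y_2^2+c(x)\,y_1^2y_2,\qquad\omega_1=1+\tfrac2{100}\cos x,\qquad\omega_2=2-\tfrac3{100}\cos x .
\]
Here $c$ is supported near $\pi/2$, and $c(\pi/2)\ne0$. This $W$ is generic. For $0<|k|_1\le3$, the function $k\cdot\omega$ has zeros only if $k=\pm(2,-1)$. The levels $\alpha=(2,0)$ and $\beta=(0,1)$ are $7\pm\frac7{100}\cos x$. So the corresponding summands $P_\alpha$ and $P_\beta$ of $P_\eff$ differ by a translation through $\pi$.

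We use the standard WKB description of a smooth periodic Schr\"odinger operator above the maximum of its potential. In $[7.5,9.5]$, the spectrum of $P_\alpha$ consists of pairs of eigenvalues within $O(\eps^2)$ of the Bohr--Sommerfeld values $e_l$, whose spacing is comparable to $\eps$. The projection $\pi_l$ onto a pair is within $O(\eps)$ of the projection onto two normalized quasimodes
\[
  u_l^\pm=C_l\,p_l^{-1/2}\exp\Big(\pm\frac i\eps\int^xp_l\Big),\qquad p_l=\big(e_l-7-\tfrac7{100}\cos x\big)^{1/2},
\]
and $(P_\alpha-e_l)u_l^\pm=O(\eps^2)$.

Fix $l$ with $e_l\in[8,9]$. Let $u$ be $u_l^+$ on the level $\alpha$, and let $u'$ be its translate on the level $\beta$. The component $g$ of $P_1u'$ on the level $\alpha$ is $c(x)u'(x)$ times a positive smooth function. The phase in $\langle u,g\rangle$ has a single critical point in the support of $c$. It is at $\pi/2$, and it is nondegenerate. Stationary phase gives $|\langle u,g\rangle|\ge c_0\sqrt\eps$ with $c_0>0$. Van der Corput's lemma gives $\|\pi_{l'}g\|\le C\sqrt\eps$ for $|e_{l'}-e_l|\le\frac14$. So the vector $u''=-\eps(P_\alpha-e_l)^{-1}(1-\pi_l)g$ satisfies
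\[
  \|u''\|^2\le C\eps^2\Big(1+\sum_{l'\ne l}\frac\eps{\eps^2(l'-l)^2}\Big)\le C\eps .
\]
By its equation, $p^2u''$ satisfies the same bound. Put
\[
  \tilde u=u'+u''-\eps\sum_{k\ne0,\pm(2,-1)}\frac{P_{1,k}u'}{2\,k\cdot\omega}.
\]
We regard $u$ and $\tilde u$ as functions on $\R^3$ by means of $T^*$. Then $\langle\tilde u,u\rangle=O(\sqrt\eps)$, and
\[
  (P-e_l)\tilde u=\eps^{3/2}g',\qquad g'=\eps^{-1/2}(\pi_lg+P_1u'')+O(\sqrt\eps).
\]
Thus $\|g'\|\le C$. Since $P_1u''$ has no component on the level $\alpha$, we also have $|\langle g',u\rangle|\ge c_0/2$.

Let $u(t)=e^{-it(P-e_l)/\eps}u$ and $\Delta_l(t)=\|u(t)-u\|$. We integrate the identity $\frac d{dt}\langle\tilde u,u(t)\rangle=-i\sqrt\eps\,\langle g',u(t)\rangle$ up to $t_1=\eps^{-1/2}$, and find
\[
  c_0/2\le C\Delta_l(t_1)+\frac C{t_1}\int_0^{t_1}\Delta_l(t)\,dt .
\]
Square this and sum over $l$. There are at least $c/\eps$ terms, so $\eps\sum_l\Delta_l(t)^2\ge c'>0$ for some $t\le t_1$.

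Up to $O(\eps)$, the vectors $u$ are orthonormal and lie in the range of $\Theta$, because $(P-e_l)u=O(\eps)$. Moreover $e^{-it(P_\eff-e_l)/\eps}u=u+O(\sqrt\eps)$ for $t\le t_1$. So the left-hand side of \eqref{main} is bounded below at that time. In the original units, $t_1$ is $\lambda^{-1/2}$.
\end{proof}

\section{Proofs of Theorems \ref{t:flow} and \ref{t:cone}}\label{s:proof2}

\begin{proof}[Proof of Theorem \ref{t:flow}]
Take any subsequence as in Lemma \ref{l:mu}. By Lemma \ref{l:transport}, $\bar\mu_t\ge(\Phi_t)_*\bar\mu_0$ for $0\le t\le t_1$. The right-hand side has mass one and the left-hand side has mass at most one, so they are equal. The limit is therefore the same for all subsequences. Since it has mass one, no part of $|\psi(t)|^2$ concentrates on $S$ or escapes. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cone}]
By Theorem \ref{t:flow}, $\psi(t)$ converges to the point mass at $z_M^-(t)$ for $-\tau\le t<0$. Since $x$, $p$, $I_0$ and $I_3,\dots,I_m$ are slow, it follows that $\psi$ is focused. Lemma \ref{l:funnel} gives the first assertion, with $w=w^+$ and $w^-=\delta_M$.

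\emph{The model problem.} Let $q(X,J)$ be a polynomial in $J$ with coefficients in $C_0^\infty(\R^2)$. By \eqref{Pcone}, modulo $\cA'$,
\begin{equation}\label{inner}
  \frac ih[P_0,q]=\eps^{-1/2}\Big(\cD q+\sum_{i=1,2}(\partial_{X_i}q)(\hat v_i-v_{*i})\Big),\qquad\cD q=v\,\partial_{X_1}q+\frac i\hbar[4X\cdot J,q].
\end{equation}
By \eqref{precess}, $\cD(\bm\cdot J)=0$ if $v\,\partial_{X_1}\bm=4X\times\bm$. On each line $X_2=b$, this equation has unique unit solutions $\bm^\pm$ with $\bm^\pm-\bn\to0$ as $X_1\to\pm\infty$. Indeed, its propagator is a rotation, and $\bn-v\,\bn\times\partial_{X_1}\bn/(4|X|)$ solves it up to an error that is integrable at infinity. Write $\bm_b^\pm=\bm^\pm(0,b)$, and let $\theta(b)$ be the angle between these two vectors.

The Landau--Zener formula \cite{Z,M} concerns the equation $iu'=(a_1t\,\tau_1+a_2\tau_2)u$ with $a_1>0$. It says that a solution which starts in an eigenspace of $\tau_1$ at $t=-\infty$ ends in the same eigenspace with probability $e^{-\pi a_2^2/a_1}$. Our equation, written for spin $\frac12$, is the case $a_1=2v$ and $a_2=2b$. Since $\bn$ reverses its direction along the line, we obtain \eqref{LZ}. In particular, $\theta(b)$ takes every value in $(0,\pi]$.

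\emph{Every limit in the quantum regime has the form \eqref{law}.} The spectrum of $I_0$ consists of integers. So by Lemma \ref{l:slab}, we may project $\varphi$ onto $I_0=2j+1$ in the integrals below. There the polynomials in $J$ give all the matrices on $\C^{2j+1}$. Along a subsequence,
\[
  \eps^{-1/2}\int_{-\delta}^\delta\langle\varphi,q\varphi\rangle\,dt\longrightarrow\int_{\R^2}\tr(q\,d\varrho),
\]
where $\varrho$ is a positive matrix valued measure that is finite on each slab $|X_1|\le R$. We integrate \eqref{heis} with $B=q$. The boundary terms tend to zero by the choice of $\delta$. So \eqref{inner} gives $\int\tr(\cD q\,d\varrho)=0$ for all $q$. It follows that
\[
  d\varrho=v^{-1}\,U(X)\,\varrho_0(db)\,U(X)^*\,dX_1 ,
\]
where $U(X)$ is the spin propagator from $(0,b)$ to $X=(X_1,b)$, and $\varrho_0$ is a finite positive matrix valued measure on $\R$.

Apply Lemma \ref{l:outer} with the radial cutoff, and let first $\lambda$ and then $R$ tend to infinity. For each $b$, we have $U^*F(\bn\cdot J)U\to F(\bm_b^\pm\cdot J)$ as $X_1\to\pm\infty$. By dominated convergence,
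\begin{equation}\label{balance}
  \int F\,dw^+-\int F\,dw^-=\int\tr\Big(\big(F(\bm_b^+\cdot J)-F(\bm_b^-\cdot J)\big)\,\varrho_0(db)\Big).
\end{equation}
Next use the left cutoff, with $F\ge0$. The integrand in Lemma \ref{l:outer} now has one sign, so we may discard the region where $|X_2|$ is large. We obtain
\[
  \int F\,dw^-\ge\int\tr\big(F(\bm_b^-\cdot J)\,\varrho_0(db)\big).
\]
Recall that $w^-=\delta_M$. The choice $F=1$ shows that $\nu_0=\tr\varrho_0$ has mass at most one. The choice $F=(\,\cdot-M)^2$ shows that $\varrho_0(db)$ is $\nu_0(db)$ times the rank one projection onto $\bm_b^-\cdot J=M$. So \eqref{balance} reads
\[
  w^+(M')=\big(1-\nu_0(\R)\big)\,\delta_{M'M}+\int|d^j_{M'M}(\theta(b))|^2\,\nu_0(db).
\]
This is \eqref{law}, with the missing mass placed at $\theta=0$.

\emph{All the listed measures occur.} Consider either regime. We prescribe the state at the time of the crossing. Take finitely many distinct numbers $b_l$, weights $c_l>0$ with sum one, and a normalized $u\in C_0^\infty(\R^n)$. Put
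\[
  \psi(0)=e^{i\xi\cdot x/h}\sum_l\sqrt{c_l}\;\eps^{-n/3}\,u\Big(\frac{x-\sqrt\eps\,b_l\mathbf e_2}{\eps^{2/3}}\Big)\,\Psi_l(Y),\qquad\xi=p_*+\mathbf A_\Sigma(\sigma_*),
\]
cut off in $\eps Y$ and normalized. Here the $\Psi_l$ are normalized joint eigenvectors of $I_0,I_3,\dots,I_m$, whose eigenvalues converge to the prescribed values. We specify them further below.

All operators in $\cA$ are bounded on $\psi(0)$. Since $h\eps^{-2/3}\to0$, we have $(P-e_*)\psi(0)\to0$ for a constant $e_*$. By interpolation, $(P^k-e_*^k)\psi(0)\to0$ for all $k$. So the family is admissible, and it is focused.

By \eqref{focus}, \eqref{heis} and \eqref{inner}, uniformly for bounded $t'$,
\[
  \big\langle\varphi(\sqrt\eps\,t'),q\,\varphi(\sqrt\eps\,t')\big\rangle=\sum_lc_l\,\big\langle\Psi_l,(e^{t'\cD}q)(0,b_l)\,\Psi_l\big\rangle+o(1).
\]
Apply Lemma \ref{l:outer} with the left or right cutoff and with $F\ge0$. Keep only bounded values of $X_2$ and of $t'=t/\sqrt\eps$ in the integral, and let $R\to\infty$. Along any subsequence for which the limits exist, we get
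\begin{equation}\label{realize}
  \int F\,dw^\pm\ge\lim\sum_lc_l\,\big\langle\Psi_l,F(\bm_{b_l}^\pm\cdot J)\Psi_l\big\rangle .
\end{equation}
The difference of the two sides is a linear functional on polynomials. It is nonnegative on squares and vanishes at $F=1$. By the Cauchy--Schwarz inequality it is zero. So \eqref{realize} is an equality for all $F$.

In the quantum regime, choose $\Psi_l$ with $(\bm_{b_l}^-\cdot J)\Psi_l=M\Psi_l$. Then $w^-=\delta_M$, and $w^+$ is given by \eqref{law} with $\nu=\sum_lc_l\delta_{\theta(b_l)}$.

In the classical regime we may assume that $j>0$. Write $M=j\cos\vartheta$, and take target values $M_l'=j\cos\vartheta_l$, with all angles in $[0,\pi]$. After a small change of the $M'_l$, the numbers $|\vartheta_l-\vartheta|$ are distinct and nonzero. Choose $b_l$ with $\theta(b_l)=|\vartheta_l-\vartheta|$. There is then a unit vector $\mathbf u_l$ that makes the angle $\vartheta$ with $\bm_{b_l}^-$ and the angle $\vartheta_l$ with $\bm_{b_l}^+$. Let $\Psi_l$ be the top eigenvector of $\mathbf u_l\cdot J$. Since $\hbar\to0$, we have $\|(J-j\mathbf u_l)\Psi_l\|\to0$. So $w^-=\delta_M$ and $w^+=\sum_lc_l\delta_{M_l'}$.

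In both cases Lemma \ref{l:funnel} shows that $\psi(-\tau)$ converges to the point mass at $z_M^-(-\tau)$, and the limits do not depend on the subsequence. The measures $w^+$ obtained so far are dense in the sets described in (i) and (ii). The constant $E$ in \eqref{adm} is the same for all these families, so a diagonal argument gives the remaining measures.
\end{proof}

\end{document}
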